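\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\rm{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}


\begin{document}

\title[The Tur\'an density of almost every hypergraph]{Hypergraph Lagrangians and \\ the Tur\'an density of almost every hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

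\begin{abstract}
The Erd\H{o}s--Stone theorem expresses the Tur\'an density of a graph in terms of its chromatic number. No such formula holds for all hypergraphs. We show that it does hold asymptotically for almost all $3$-uniform hypergraphs: if $F$ is a uniformly random $3$-graph on $n$ vertices, then with high probability
\[
1-\pi(F)=\frac{1+o(1)}{\chi(F)^2}=(6+o(1))\frac{\log_2 n}{n^2}.
\]
For each $r\ge4$ we determine $1-\pi(F)$ for almost all $r$-graphs $F$ up to a factor smaller than $e$. Both results are deduced from a theorem on Lagrangians, which says that a random hypergraph is contained in every hypergraph whose Lagrangian exceeds an explicit threshold.
\end{abstract}

\maketitle

\section{Introduction}

Lagrangians turn Tur\'an problems into problems about maximising a polynomial over a simplex. Motzkin and Straus~\cite{MS} used them to reprove Tur\'an's theorem, and since the work of Frankl and R\"odl~\cite{FR}, Frankl and F\"uredi~\cite{FF} and Sidorenko~\cite{Sid} they have been one of the few general tools for the hypergraph Tur\'an problem. In this paper we use them to estimate the Tur\'an density of a typical hypergraph.

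We start with the definitions. An \emph{$r$-graph} is a family $G$ of $r$-element subsets of a finite vertex set $V(G)$. A \emph{weighting} of $G$ is a probability distribution $w$ on $V(G)$, and the \emph{Lagrangian} of $G$ is
\[
\lambda(G):=\max_w\,\sum_{e\in G}\,\prod_{x\in e}w(x).
\]
The \emph{Tur\'an density} $\pi(F)$ of an $r$-graph $F$ is the limit, as $N\to\infty$, of the largest edge density of an $N$-vertex $r$-graph that contains no copy of $F$. The \emph{chromatic number} $\chi(F)$ is the least number of colours with which $V(F)$ can be coloured so that no edge is monochromatic.

An $r$-graph that can be coloured with $\chi(F)-1$ colours does not contain $F$. Taking the densest such $r$-graphs gives
\begin{equation}\label{eq:chromatic}
\pi(F)\ge 1-\frac{1}{(\chi(F)-1)^{r-1}}.
\end{equation}
For $r=2$ equality holds for every $F$ with at least one edge, by the theorem of Erd\H{o}s and Stone~\cite{ESt} (see also~\cite{ESi}). For $r\ge3$ the bound can be very poor: Mubayi's expanded cliques~\cite{Mub} are $2$-colourable, and their Tur\'an densities tend to $1$. There is no known substitute for the Erd\H{o}s--Stone theorem, and the known values of $\pi(F)$ concern hypergraphs with special structure, such as the Fano plane~\cite{dCF}. We refer to Keevash~\cite{Kee} for a survey.

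Much of the work on Lagrangians asks how large $\lambda(G)$ can be under some restriction on $G$. Frankl and F\"uredi~\cite{FF} restricted the number of edges and conjectured that initial segments of colex are optimal. Gruslys, Letzter and Morrison disproved this for $r\ge4$~\cite{GLM1} and proved it for large $3$-graphs~\cite{GLM2}. The restriction relevant to Tur\'an's problem is that $G$ does not contain a given $F$. This problem has been solved for various matchings, paths, cycles and enlarged trees (see~\cite{Sid,YP} and the references there). We consider it when $F$ is random.

Let $G^{(r)}(n,p)$ be the random $r$-graph on $[n]$ in which each $r$-set is an edge with probability $p$, independently of the others. Throughout the paper, $r\ge3$ is fixed, $p=p(n)$ is bounded away from $1$ and satisfies $p=n^{-o(1)}$, and
\[
b:=\frac1{1-p},\qquad \theta:=\log_b n .
\]
The case $p=1/2$ is the uniform distribution on $r$-graphs with vertex set $[n]$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

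Let us record what follows from earlier results for $F=G^{(r)}(n,1/2)$. The asymptotics of $\chi(F)$ are known (Shamir~\cite{Sha}, Krivelevich and Sudakov~\cite{KS}; the graph case is due to Bollob\'as~\cite{Bol}), and they give an upper bound on $1-\pi(F)$ through \eqref{eq:chromatic}. A lower bound comes from de Caen's theorem~\cite{dC} for the complete $r$-graph on $n$ vertices, which contains $F$. Together these say that with high probability
\[
(1-o(1))\frac{(r-1)!}{n^{r-1}}\;\le\; 1-\pi(F)\;\le\;(1+o(1))\frac{r!\log_2 n}{n^{r-1}}.
\]
We are not aware of any better estimate. Our first main result closes this gap for $r=3$. It shows that the Erd\H{o}s--Stone formula is asymptotically correct for almost all $3$-graphs.

\begin{thm}\label{thm:three}
Let $F=G^{(3)}(n,p)$. With high probability,
\[
\pi(F)=1-\frac{1+o(1)}{\chi(F)^2}=1-(6+o(1))\frac{\log_b n}{n^2}.
\]
\end{thm}

For comparison, the classical bounds of Tur\'an and de Caen on $1-\pi(F)$ for a large complete $3$-graph $F$ differ by a factor of about $2$.

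Our second main result covers all higher uniformities, with the loss of a factor that is bounded independently of $r$. Put
\[
\kappa_3:=1,\qquad\qquad \kappa_r:=\Big(1-\frac1r\Big)^{r-1}>\frac1e\quad\text{ for } r\ge4 .
\]

\begin{thm}\label{thm:general}
Let $r\ge4$ and $F=G^{(r)}(n,p)$. With high probability,
\[
\frac{\kappa_r-o(1)}{\chi(F)^{r-1}}\;\le\;1-\pi(F)\;\le\;\frac{1+o(1)}{\chi(F)^{r-1}},
\qquad\text{where}\qquad
\frac{1}{\chi(F)^{r-1}}=(1+o(1))\frac{r!\log_b n}{n^{r-1}}.
\]
\end{thm}

We believe that $\kappa_r$ can be replaced by $1$ here, but we have proved this only for $r=3$. Both theorems follow from the next statement. In it, the $r$-graph $G$ may have any number of vertices and may depend on $F$.

\begin{thm}\label{thm:lagrangian}
Let $r\ge3$ and $0<\eps<1$. With high probability, $G^{(r)}(n,p)$ is contained in every $r$-graph $G$ with
\[
r!\,\lambda(G)\ge 1-(1-\eps)\,\kappa_r\,\frac{r!\log_b n}{n^{r-1}}.
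\]
\end{thm}

Two ingredients of the proof may be useful elsewhere. Proposition~\ref{prop:packing} says that a random hypergraph almost packs with \emph{all} hypergraphs of small degree simultaneously, up to the first moment threshold. Theorem~\ref{thm:partition} is an analogue for $3$-graphs of Lov\'asz's theorem on partitioning a graph into parts of small degree~\cite{Lov}. It bounds densities instead of degrees, and its constant is asymptotically optimal. An analogue for degrees, valid in all uniformities and optimal up to a constant factor, was proved by Gir\~ao, Illingworth, Scott and Wood~\cite{GISW}.

The proofs are outlined in Section~\ref{sec:sketch}, and Section~\ref{sec:prelims} contains notation and standard facts. We prove the packing result in Section~\ref{sec:packing} and the partition theorem in Section~\ref{sec:partition}. In Section~\ref{sec:sparse} we show that a hypergraph with large Lagrangian has a large set of vertices whose non-edges are evenly spread. The main theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} lists open problems.

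\section{Proof sketches}\label{sec:sketch}

To embed $F=G^{(r)}(n,p)$ into $G$, we choose about $n$ vertices of $G$ and look for a bijection that sends no edge of $F$ to a non-edge of $G$. Let $B$ be the $r$-graph of non-edges among the chosen vertices. A first moment calculation suggests that such a bijection should exist if every set $T$ spans fewer than $\theta|T|$ edges of $B$.

\subsection{Packing with all sparse hypergraphs at once}
For a single $B$ of this kind, a bijection can be found by the second moment method, as in Riordan's work on spanning subgraphs of random graphs~\cite{Rio} (see~\cite{PP} for hypergraphs). We need the result for all $B$ at once. The same calculation shows that, with probability at least $1/2$, two random valid bijections use almost disjoint sets of non-edges of $F$. Talagrand's inequality then shows that, except with probability $\exp(-n^{2-o(1)})$, some bijection fails on only a few edges. This is small enough for a union bound over $B$. The few failures are repaired using spare vertices of $G$. The idea of strengthening a second moment bound by a concentration inequality goes back to Frieze~\cite{Fri}.

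\subsection{Choosing the vertices}
Suppose that we sample $n$ vertices from an optimal weighting of $G$. Then $B$ has the right number of edges on average, and all vertices have the same expected degree. However, a single pair may lie in a constant proportion of the edges of $B$ at one of its vertices. Degrees then fluctuate by constant factors, and $B$ may have parts that are too dense. Deleting the vertices of high degree, as in Spencer's bound for independent sets~\cite{Spe}, costs the factor $(1-1/r)^{r-1}$. This gives Theorem~\ref{thm:general}.

\subsection{Avoiding the loss for $3$-graphs}
For $r=3$ we sample $Mn$ vertices, where $M$ is a large constant, so that the degrees are concentrated. We then split the sample into $M$ colour classes. Each monochromatic edge is paid for by its three vertices, and we want no vertex to pay more than the average for a random colouring.

Following Lov\'asz, we repeatedly let vertices move to the colour that is cheapest for them. This controls the edges in which a vertex belongs to a pair of large codegree. But it may make some such pairs $xy$ monochromatic more often than in a random colouring, by a factor $\nu>1$, and this harms the third vertex of each edge through $xy$. The remedy is to let the prices depend on $\nu$. The vertices $x$ and $y$ together pay $(1+\nu)/3$, and the third vertex pays what remains. Its expected payment is then at most $\nu(2-\nu)/3\le1/3$ times the probability that a random colouring makes the edge monochromatic (and is zero if $\nu\ge2$). These prices come from a quadratic potential in the numbers $\nu$, so the recolouring process settles after a bounded number of rounds.

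\section{Preliminaries}\label{sec:prelims}

For an $r$-graph $B$ and $T\subseteq V(B)$, let $e_B(T)$ be the number of edges contained in $T$. Two vertices are \emph{neighbours} in $B$ if some edge contains both. We call $B$ \emph{$(\Delta,\rho)$-sparse} if its maximum degree is at most $\Delta$ and $e_B(T)\le\rho|T|$ for all $T\subseteq V(B)$. This property passes to subgraphs.

The \emph{defect} of an $r$-graph $G$ is
\[
q(G):=1-r!\,\lambda(G).
\]
A tuple $(x_1,\dots,x_r)$ of vertices is \emph{bad} if $\{x_1,\dots,x_r\}\notin G$. In particular, a tuple with a repeated vertex is bad. Given a sequence $x_1,\dots,x_N$ of vertices of $G$, its \emph{non-edge hypergraph} is the $r$-graph on $[N]$ whose edges are the sets $\{i_1,\dots,i_r\}$ for which $(x_{i_1},\dots,x_{i_r})$ is bad. A weighting is \emph{maximal} if it attains $\lambda(G)$.

\begin{lem}[Frankl and R\"odl~\cite{FR}]\label{lem:regular}
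Let $w$ be a maximal weighting of an $r$-graph $G$, let $w(x)>0$, and let $x_2,\dots,x_r$ be independent samples from $w$. Then $(x,x_2,\dots,x_r)$ is bad with probability $q(G)$.
\end{lem}

\begin{proof}
The probability that the tuple is not bad is $(r-1)!$ times the partial derivative of $\sum_{e\in G}\prod_{y\in e}w(y)$ with respect to $w(x)$. At a maximum, this derivative is the same for all $x$ of positive weight. The average of the probability over $x\sim w$ is $r!\,\lambda(G)$.
\end{proof}

\begin{lem}\label{lem:transfer}
If every $r$-graph of defect at most $q$ contains $F$, then $\pi(F)\le1-q$.
\end{lem}

\begin{proof}
If $G$ has $N$ vertices and does not contain $F$, the uniform weighting gives $r!\,|G|/N^r\le r!\,\lambda(G)<1-q$.
\end{proof}

We use the following form of Talagrand's inequality. For a point $\omega$ of a finite product probability space and a nonempty event $\D$, let
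\[
d(\omega,\D):=\sup_{a}\ \min_{\omega'\in\D}\ \sum_{i:\,\omega_i\ne\omega'_i}a_i,
\]
where the supremum is over nonnegative vectors $a$ with $\sum_i a_i^2\le1$.

\begin{thm}[Talagrand~\cite{Tal}]\label{thm:talagrand}
For every $u\ge0$ we have $\Prob(\D)\cdot\Prob\big(d(\omega,\D)\ge u\big)\le e^{-u^2/4}$.
\end{thm}

Our assumptions on $p$ give $b=O(1)$ and $\log b\ge p$, so $\theta=\Omega(\log n)$ and $\theta=n^{o(1)}$. We set
\[
L:=\theta\log n=n^{o(1)},\qquad s:=\Big\lfloor\frac{n}{L\log n}\Big\rfloor=n^{1-o(1)}.
\]

\section{Packing with a random hypergraph}\label{sec:packing}

The goal of this section is the following statement.

\begin{prop}\label{prop:packing}
Let $r\ge3$ and $0<\eps<1$. With high probability, $F=G^{(r)}(n,p)$ has the following property. For every $(L,(1-\eps)\theta)$-sparse $r$-graph $B$ on $[n]$ there is a permutation $\sigma$ of $[n]$ with $|\sigma(B)\cap F|\le s$.
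\end{prop}

We first bound the overlap between $B$ and a random copy of itself. All estimates in this section are uniform in $B$.

\begin{lem}\label{lem:overlap}
Let $B$ be as in Proposition~\ref{prop:packing}, let $\sigma$ be a uniformly random permutation of $[n]$, and put $J:=|\sigma(B)\cap B|$ and $z:=b^{1+\eps/2}$. Then $\E z^J\le1+n^{-1+o(1)}$.
\end{lem}

\begin{proof}
Expanding $z^J=(1+(z-1))^J$ gives
\[
\E z^J=\sum_{A\subseteq B}(z-1)^{|A|}\,\Prob\big(\sigma(A)\subseteq B\big).
\]
Each vertex has at most $rL$ neighbours in $B$. Hence a connected $r$-graph on $v$ vertices has at most $n(rL)^{v}$ embeddings into $B$. Also, $\sigma$ extends a given injection defined on $v$ vertices with probability $(n-v)!/n!\le(e/n)^v$. So if the components of $A$ have vertex sets $T_1,\dots,T_k$ (ignoring isolated vertices), then
\[
\Prob\big(\sigma(A)\subseteq B\big)\le\prod_{i=1}^k n\,(erL/n)^{|T_i|}.
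\]
For each set $T$, the sum of $(z-1)^{|A|}$ over all $A\subseteq B$ that lie inside $T$ equals $z^{e_B(T)}$. It follows that
\[
\E z^J\le\prod_T(1+x_T)\le\exp\Big(\sum_Tx_T\Big),\qquad\text{where }\ x_T:=z^{e_B(T)}\,n\,(erL/n)^{|T|},
\]
and $T$ ranges over the vertex sets of connected subgraphs of $B$ with at least one edge. Each such $T$ has at least $r\ge3$ vertices. There are at most $n(rL)^{2v}$ such sets of size $v$, since each is the set of vertices visited by a walk around a spanning tree of the neighbour relation.

Let $v_0:=\lceil12/\eps\rceil$. If $|T|=v\le v_0$ then $z^{e_B(T)}=O(1)$, so the sets of size $v$ contribute at most $n^{2-v+o(1)}\le n^{-1+o(1)}$. If $|T|=v>v_0$, we use
\[
z^{e_B(T)}\le b^{(1+\eps/2)(1-\eps)\theta v}\le n^{(1-\eps/2)v}.
\]
The sets of size $v$ then contribute at most $n^2\big(er^3L^3n^{-\eps/2}\big)^v\le n^{2-\eps v/3}$. These bounds sum to $O(n^{-2})$ over $v>v_0$.
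\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Fix $B$, and call a permutation $\sigma$ \emph{valid} if $\sigma(B)\cap F=\emptyset$. Let $X$ be the number of valid permutations, let $\mu:=\E X=n!\,b^{-|B|}$, and let
\[
Y:=\sum_{\sigma,\tau\text{ valid}}|\sigma(B)\cap\tau(B)|.
\]
With $J$ and $z$ as in Lemma~\ref{lem:overlap}, we have $\E X^2=\mu^2\,\E b^J$ and $\E Y=\mu^2\,\E\big[Jb^J\big]$. Note that $b^J\le z^J$ and
\[
z^J-1\ge b^J\big(b^{\eps J/2}-1\big)\ge\frac{\eps p}{2}\,Jb^J.
\]
As $p=n^{-o(1)}$, the lemma gives $\Var X=o(\mu^2)$ and $\E Y=o(\mu^2)$. Hence, with probability at least $1/2$,
\begin{equation}\label{eq:flat}
X\ge\mu/2\qquad\text{and}\qquad Y\le X^2.
\end{equation}

Let $\D$ be the set of $r$-graphs $F'$ on $[n]$ with $|\sigma(B)\cap F'|>s$ for every $\sigma$. We claim that $\Prob(\D)\le2e^{-s^2/4}$, and we may assume that $\D$ is nonempty. Suppose that $F$ satisfies \eqref{eq:flat}. For each $r$-set $e$, let $a_e$ be the proportion of valid permutations $\sigma$ with $e\in\sigma(B)$. Then $\sum_ea_e^2=Y/X^2\le1$, and $a_e=0$ for $e\in F$. For every $F'\in\D$,
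\[
\sum_{e\in F'\setminus F}a_e=\sum_{e\in F'}a_e=\frac1X\sum_{\sigma\text{ valid}}|\sigma(B)\cap F'|>s.
\]
So $d(F,\D)\ge s$ with probability at least $1/2$, and the claim follows from Theorem~\ref{thm:talagrand}.

A sparse $B$ has at most $nL$ edges, so there are at most $(n^r+1)^{nL}=\exp(n^{1+o(1)})$ choices for $B$. Since $s^2=n^{2-o(1)}$, a union bound completes the proof.
\end{proof}

The proposition also yields the known asymptotics of the chromatic number. We include the deduction for completeness.

\begin{cor}\label{cor:chromatic}
With high probability, $F=G^{(r)}(n,p)$ satisfies $\chi(F)^{-(r-1)}=(1+o(1))\,r!\,\theta/n^{r-1}$.
\end{cor}

\begin{proof}
Let $\alpha:=(r!\,\theta)^{1/(r-1)}$, and fix a small $\eps>0$. For $a=\lceil(1+\eps)\alpha\rceil$, the expected number of independent $a$-sets is at most $n^ab^{-\binom ar}=n^{a-\binom ar/\theta}=o(1)$. So $\chi(F)\ge n/a$ with high probability.

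Now let $a=\lfloor(1-\eps)\alpha\rfloor$. Split $[n]$ into $\lceil n/a\rceil$ parts of size at most $a$, and let $B$ consist of all $r$-sets that lie inside a part. This $r$-graph is $(L,(1-\eps)\theta)$-sparse. By Proposition~\ref{prop:packing}, with high probability $F$ has a colouring with $\lceil n/a\rceil$ colours and at most $s$ monochromatic edges. Giving a new colour to one vertex from each of these edges shows that $\chi(F)\le\lceil n/a\rceil+s=(1+o(1))n/a$.
\end{proof}

\section{Partitioning a $3$-graph into sparse parts}\label{sec:partition}

This section is independent of the previous one. The auxiliary graph $\Gamma_0$ in the next theorem will be used to keep apart pairs of vertices that lie in very many non-edges.

\begin{thm}\label{thm:partition}
For every $0<\gamma\le1/10$ and every integer $M\ge2$ there is $D_0$ such that the following holds for all $D\ge D_0$. Let $H$ be a $3$-graph on $N$ vertices with maximum degree at most $D$, and let $\Gamma_0$ be a graph on $V(H)$ with maximum degree at most $\gamma M$. Then there are disjoint sets $S_1,\dots,S_M$, covering all but at most $\gamma N$ vertices, such that each $S_i$ is independent in $\Gamma_0$ and
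\[
e_H(T)\le(1+5\gamma)\frac{D}{3M^2}\,|T|\qquad\text{for all }T\subseteq S_i.
\]
\end{thm}

Large complete $3$-graphs show that the constant $1/3$ cannot be improved. The proof occupies the rest of the section.

\subsection{Classifying the edges}

Choose $\delta>0$ sufficiently small in terms of $\gamma$ and $M$. For $0<\eta\le1$ define
\begin{equation}\label{eq:constants}
\Delta:=\lceil2/\eta\rceil+M,\qquad \beta:=\frac{\delta}{8M\Delta},\qquad R:=\Big\lceil\frac{8}{\beta M\delta}\Big\rceil,\qquad \eta':=\frac{\delta}{2M^2\Delta^{2R+2}}.
\end{equation}
Note that $\eta'<\eta$. Let $c(xy)$ be the number of edges of $H$ containing the pair $xy$, so that $\sum_{xy}c(xy)=3|H|\le ND$. Starting from $\eta=1$ and iterating the map $\eta\mapsto\eta'$, we obtain disjoint intervals $[\eta'D,\eta D)$. One of the first $\lceil1/\delta\rceil$ of them satisfies
\begin{equation}\label{eq:gap}
\sum_{xy:\ \eta'D\le c(xy)<\eta D}c(xy)\le\delta ND.
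\end{equation}
Fix this $\eta$ and the corresponding constants in \eqref{eq:constants}. There are only finitely many possibilities for $\eta$, so we may choose $D_0$ to ensure that $\Delta^2\le\delta D$.

Let $\Gamma$ be the graph consisting of $\Gamma_0$ and all pairs with $c(xy)\ge\eta D$. It has maximum degree at most $\Delta$. From now on, all distances are measured in $\Gamma$. Two vertices are \emph{close} if their distance is at most $2R+1$. Each vertex is close to at most $\Delta^{2R+2}$ vertices.

An edge of $H$ is \emph{exceptional} if it contains at least two pairs of $\Gamma$, or if it contains a pair $xy\notin\Gamma$ that is close or satisfies $c(xy)\ge\eta'D$. At most $N\Delta^2\le\delta ND$ edges contain two pairs of $\Gamma$. By \eqref{eq:gap}, at most $\delta ND$ edges contain a pair outside $\Gamma$ with $c(xy)\ge\eta'D$. At most $N\Delta^{2R+2}\eta'D\le\delta ND$ edges contain a close pair with $c(xy)<\eta'D$. So there are at most $3\delta ND$ exceptional edges.

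Every other edge has \emph{type $0$} or \emph{type $1$}, according to the number of pairs of $\Gamma$ that it contains. In an edge of type $1$, we call the pair in $\Gamma$ the \emph{base} and the remaining vertex the \emph{tip}. By definition,
\begin{equation}\label{eq:remote}
\text{in an edge of type $0$ or $1$, no pair $xy\notin\Gamma$ is close, and each has $c(xy)<\eta'D$.}
\end{equation}

For $xy\in\Gamma$, let $\omega(xy)$ be the number of edges of type $1$ with base $xy$, increased by $4D/M$ if $xy\in\Gamma_0$. Put $\Omega(x):=\sum_{y}\omega(xy)$, where sums over $y$ run over the neighbours of $x$ in $\Gamma$. If $x$ is in the base of $d_1(x)$ edges of type $1$, then
\begin{equation}\label{eq:Omega}
\Omega(x)\le d_1(x)+4\gamma D\le1.4D.
\end{equation}
In particular, $\sum_{xy\in\Gamma}\omega(xy)\le ND$.

\subsection{The random colouring}

We consider random colourings $\varphi\colon V(H)\to[M]$ that are generated from independent random variables, which we call \emph{seeds}, attached to the vertices. Such a colouring is \emph{$j$-local} if each $\varphi(x)$ is determined by the seeds within distance $j$ of $x$. It is \emph{symmetric} if its distribution is invariant under permutations of the colours.

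Given the distribution of $\varphi$, define for each $xy\in\Gamma$ the numbers
\[
\nu(xy):=M\cdot\Prob\big(\varphi(x)=\varphi(y)\big)\in[0,M],\qquad g(xy):=\omega(xy)\big(1+\nu(xy)\big).
\]
These are deterministic. For a vertex $x$ and a colour $i$, define the random variables
\[
\cost(x,i):=\sum_{y}g(xy)\one[\varphi(y)=i],\qquad \cost(x):=\cost(x,\varphi(x)),\qquad \gain(x):=\cost(x)-\min_i\cost(x,i).
\]

\begin{claim}\label{cl:colouring}
There is a symmetric $R$-local random colouring with $\sum_x\E\gain(x)\le\delta ND$.
\end{claim}

\begin{proof}
We use the potential
\[
\Psi:=\sum_{xy\in\Gamma}\omega(xy)\big(1+\nu(xy)\big)^2 .
\]
Start by colouring the vertices independently and uniformly. This colouring is symmetric and $0$-local, and has $\Psi\le4ND$.

Suppose that $\varphi$ is symmetric and $j$-local, and that $\sum_x\E\gain(x)>\delta ND$. Using fresh seeds, select each vertex independently with probability $\beta$. A selected vertex with no selected neighbour in $\Gamma$ is \emph{active}. Each active vertex $x$ takes a colour $i$ that minimises $\cost(x,i)$, with ties broken uniformly at random. The new colouring $\varphi'$ is symmetric and $(j+1)$-local. Let $\nu'$ and $\Psi'$ be the quantities associated with it.

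The active vertices form an independent set in $\Gamma$. Hence the total $g$-weight of the monochromatic pairs decreases by exactly the sum of $\gain(x)$ over the active vertices $x$. Each vertex is active with probability at least $\beta(1-\beta)^\Delta\ge\beta/2$, independently of $\varphi$. Therefore
\[
\sum_{xy\in\Gamma}g(xy)\big(\nu'(xy)-\nu(xy)\big)\le-\frac{\beta M}{2}\sum_x\E\gain(x)\le-\frac{\beta M\delta ND}{2}.
\]
The colours of $x$ and $y$ can change only if one of them is selected, so $|\nu'(xy)-\nu(xy)|\le2\beta M$. As $\beta\le\delta/(8M)$, we obtain
\[
\Psi'-\Psi=2\sum_{xy\in\Gamma}g\,(\nu'-\nu)+\sum_{xy\in\Gamma}\omega\,(\nu'-\nu)^2\le-\beta M\delta ND+4\beta^2M^2ND\le-\frac{\beta M\delta ND}{2}.
\]
Since $\Psi\ge0$, this step can be performed at most $8/(\beta M\delta)\le R$ times. The final colouring is as required.
\end{proof}

Fix a random colouring $\varphi$ as in Claim~\ref{cl:colouring}, together with its numbers $\nu$ and $g$.

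\begin{claim}\label{cl:cost}
For every vertex $x$ and every outcome,
\[
\cost(x)\le\frac{2\,\Omega(x)}{M}+\frac12\,\E\gain(x)+\gain(x).
\]
\end{claim}

\begin{proof}
The minimum of $\cost(x,i)$ over $i$ is at most the average, so
\begin{equation}\label{eq:average}
\cost(x)\le\frac1M\sum_yg(xy)+\gain(x).
\end{equation}
We have $\E\cost(x)=\frac1M\sum_yg(xy)\nu(xy)$. Taking expectations in \eqref{eq:average} therefore gives
\[
\sum_y\omega(xy)\big(\nu(xy)^2-1\big)\le M\,\E\gain(x).
\]
Since $2(\nu-1)\le\nu^2-1$ for all real $\nu$, it follows that
\[
\sum_yg(xy)=2\,\Omega(x)+\sum_y\omega(xy)\big(\nu(xy)-1\big)\le2\,\Omega(x)+\frac M2\,\E\gain(x).
\]
Substituting this into \eqref{eq:average} proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partition}}

We assign to each edge of $H$ a \emph{share} for each of its vertices, as follows.
\begin{itemize}
\item In an exceptional edge, each vertex has share $1$.
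\item In an edge of type $0$, each vertex has share $1/3$.
\item In an edge of type $1$ with base $xy$, each of $x$ and $y$ has share $(1+\nu(xy))/6$, and the tip has share $\max\{2-\nu(xy),0\}/3$.
\end{itemize}
The shares in each edge sum to at least $1$, and each share is at most $M$. The \emph{load} of $x$ is the sum of its shares in the monochromatic edges that contain it. Let $Z(x)$ be the part of the load that comes from edges of types $0$ and $1$. Let $\mathcal F_x$ denote the seeds within distance $R+1$ of $x$. These determine the colours of $x$ and of its neighbours in $\Gamma$, and hence $\cost(x)$ and $\gain(x)$.

\begin{claim}\label{cl:load}
For every vertex $x$,
\[
\E\big[Z(x)\mid\mathcal F_x\big]\le\frac{\cost(x)}{6M}+\frac{D-d_1(x)}{3M^2}
\qquad\text{and}\qquad
\Var\big(Z(x)\mid\mathcal F_x\big)\le\delta D^2.
\]
\end{claim}

\begin{proof}
In an edge of type $0$ or $1$ containing $x$, call a vertex \emph{remote} if it is neither $x$ nor a neighbour of $x$ in $\Gamma$. By \eqref{eq:remote}, a remote vertex has distance more than $2R+1$ from $x$. So the colours of the remote vertices are determined by seeds outside $\mathcal F_x$. We compute the conditional expectation edge by edge, using the symmetry of $\varphi$.

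An edge with base $xy$ is monochromatic with conditional probability $\one[\varphi(y)=\varphi(x)]/M$. There are at most $\omega(xy)$ edges with this base, and $x$ has share $(1+\nu(xy))/6$ in each. Summing over $y$, these edges contribute at most $\cost(x)/(6M)$.

An edge with tip $x$ and base $yz$ is monochromatic with conditional probability $\nu/M^2$, where $\nu=\nu(yz)$. It contributes $\nu\max\{2-\nu,0\}/(3M^2)\le1/(3M^2)$. In an edge of type $0$ the two remote vertices are not close to each other, so their colours are independent, and the edge contributes $1/(3M^2)$. At most $D-d_1(x)$ edges at $x$ are of these last two kinds. This proves the first bound.

For the second, note that $Z(x)$ is a sum of at most $D$ terms, each with values in $[0,M]$. Given $\mathcal F_x$, two terms are independent unless their edges have remote vertices at distance at most $2R$ from each other. By \eqref{eq:remote}, any one vertex is remote in at most $\eta'D$ of the edges. So each term has nonzero conditional covariance with at most $2\Delta^{2R+2}\eta'D$ terms, including itself. The conditional variance is thus at most $2\Delta^{2R+2}\eta'M^2D^2=\delta D^2$.
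\end{proof}

Call a vertex $x$ \emph{good} if it satisfies all of the following.
\begin{enumerate}
\item\label{it:exc} $x$ lies in at most $\delta^{1/2}D$ exceptional edges.
\item\label{it:mean} $\E\gain(x)\le\delta^{1/2}D$.
\item\label{it:gain} $\gain(x)\le\delta^{1/4}D$.
\item\label{it:dev} $Z(x)\le\E[Z(x)\mid\mathcal F_x]+\delta^{1/4}D$.
\end{enumerate}
At most $9\delta^{1/2}N$ vertices violate \ref{it:exc}, and by Claim~\ref{cl:colouring} at most $\delta^{1/2}N$ violate \ref{it:mean}. A vertex that satisfies \ref{it:mean} violates \ref{it:gain} with probability at most $\delta^{1/4}$, by Markov's inequality. Any vertex violates \ref{it:dev} with probability at most $\delta^{1/2}$, by Claim~\ref{cl:load} and Chebyshev's inequality. As $\delta$ is small, there is an outcome in which all but at most $\gamma N$ vertices are good. Fix such an outcome, and let $S_i$ be the set of good vertices of colour $i$.

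Let $x$ be good. By Claim~\ref{cl:cost} and \eqref{eq:Omega},
\[
\cost(x)\le\frac{2\,\Omega(x)}{M}+2\delta^{1/4}D<\frac{4D}{M}.
\]
Since $g(xy)\ge4D/M$ for $xy\in\Gamma_0$, no neighbour of $x$ in $\Gamma_0$ has the colour of $x$. So each $S_i$ is independent in $\Gamma_0$. Combining the last display with Claim~\ref{cl:load} and \eqref{eq:Omega}, we see that the load of $x$ is at most
\[
\frac{\Omega(x)+D-d_1(x)}{3M^2}+3\delta^{1/4}D\le\frac{(1+4\gamma)D}{3M^2}+3\delta^{1/4}D\le(1+5\gamma)\frac{D}{3M^2}.
\]
Finally, let $T\subseteq S_i$. Every edge inside $T$ is monochromatic, and its shares sum to at least $1$. So $e_H(T)$ is at most the total load of the vertices of $T$. This completes the proof of Theorem~\ref{thm:partition}.\qed

\section{Hypergraphs with large Lagrangian}\label{sec:sparse}

We now show that an $r$-graph with small defect has a long sequence of vertices with a sparse non-edge hypergraph. Note that $m$ samples from a maximal weighting span about $q(G)\,m^r/r!$ bad sets on average. So for $r=3$ the next proposition finds a sequence in which no subset is much denser than a random sequence is as a whole.

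\begin{prop}\label{prop:sparse}
For every $r\ge3$ and $\eps>0$ there is $C$ such that the following holds for all real $\rho\ge C$ and integers $m\ge C$. If $G$ is an $r$-graph with
\[
q(G)\le\kappa_r\,\frac{r!\,\rho}{m^{r-1}},
\]
then there is a sequence of at least $(1-\eps)m$ vertices of $G$ whose non-edge hypergraph is $(C\rho,(1+\eps)\rho)$-sparse.
\end{prop}

\begin{proof}
Let $w$ be a maximal weighting of $G$.

\medskip\noindent\textbf{The case $r\ge4$.}
Take $N:=\lceil rm/(r-1)\rceil$ independent samples from $w$. In some outcome, the non-edge hypergraph has at most $q(G)N^r/r!$ edges. Delete vertices of degree more than $r\rho$, one at a time, until there are none. As $m\to\infty$, the number of deletions is at most
\[
\frac{q(G)N^r}{r!\cdot r\rho}\le\frac Nr\cdot\kappa_r\Big(\frac Nm\Big)^{r-1}=(1+o(1))\frac Nr.
\]
So at least $(1-o(1))m$ terms of the sequence remain. Their non-edge hypergraph has maximum degree at most $r\rho$, and is therefore $(r\rho,\rho)$-sparse.

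\medskip\noindent\textbf{The case $r=3$.}
Choose $\gamma\le1/10$ small in terms of $\eps$, and put
\[
K:=\gamma^{-2},\qquad M:=\lceil8K/\gamma^3\rceil,\qquad N:=Mm,\qquad q:=\frac{6\rho}{m^2},\qquad D_1:=\frac{qN^2}{2}=3M^2\rho .
\]
Thus $q(G)\le q$. For vertices $x,y$, let $h(x,y)$ be the probability that $(x,y,z)$ is bad, where $z\sim w$. By Lemma~\ref{lem:regular}, every $x$ of positive weight satisfies
\begin{equation}\label{eq:h}
\E_{y\sim w}\,h(x,y)\le q.
\end{equation}

Let $x_1,\dots,x_N$ be independent samples from $w$. Let $\Gamma_0$ be the graph on $[N]$ formed by the pairs $ij$ with $h(x_i,x_j)>Kqm$. Let $H$ consist of those edges of the non-edge hypergraph that contain no pair of $\Gamma_0$. Fix $i$ and condition on $x_i$.

By \eqref{eq:h} and Markov's inequality, the expected degree of $i$ in $\Gamma_0$ is at most $N/(Km)=M/K$. So this degree exceeds $\gamma M$ with probability at most $\gamma$.

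The degree $d_H(i)$ is the sum over pairs $jk$ of the indicators of the events $ijk\in H$, and has expectation at most $D_1$. Indicators of disjoint pairs are independent. For distinct $j,k,l$ we have
\[
\Prob\big(ijk,\,ijl\in H\big)\le\E_{y\sim w}\Big[h(x_i,y)^2\,\one[h(x_i,y)\le Kqm]\Big]\le Kq^2m.
\]
Hence
\[
\Var d_H(i)\le D_1+N^3Kq^2m=D_1+\frac{4K}{M}D_1^2\le\gamma^3D_1^2,
\]
provided that $\rho$ is large. By Chebyshev's inequality, $d_H(i)$ exceeds $D:=(1+\gamma)D_1$ with probability at most $\gamma$.

So in some outcome, at least $(1-2\gamma)N$ indices have degree at most $\gamma M$ in $\Gamma_0$ and at most $D$ in $H$. Restrict $H$ and $\Gamma_0$ to these indices and apply Theorem~\ref{thm:partition}, which is possible as $\rho$ is large. Let $S$ be the largest of the $M$ sets obtained. Then $|S|\ge(1-\gamma)(1-2\gamma)m\ge(1-\eps)m$. Since $S$ is independent in $\Gamma_0$, the non-edge hypergraph of $(x_i)_{i\in S}$ is exactly the subgraph of $H$ induced on $S$. Its maximum degree is at most $D\le6M^2\rho$, and every $T\subseteq S$ satisfies
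\[
e_H(T)\le(1+5\gamma)\frac{D}{3M^2}|T|=(1+5\gamma)(1+\gamma)\rho|T|\le(1+\eps)\rho|T|.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
Let $n$ be large, and let $F$ be any $r$-graph on $[n]$ that has the property in Proposition~\ref{prop:packing} with $\eps/4$ in place of $\eps$. It suffices to show that $F$ is contained in every $r$-graph $G$ with $q(G)\le(1-\eps)\kappa_r\,r!\,\theta/n^{r-1}$.

Choose $0<\eps_1\le\eps/4$ such that $(1+3\eps_1)^{r-1}(1-\eps)\le1-\eps/2$. Put $m:=\lfloor(1+3\eps_1)n\rfloor$ and $\rho:=(1-\eps/2)\theta$. Then $q(G)\le\kappa_r\,r!\,\rho/m^{r-1}$. We apply Proposition~\ref{prop:sparse} with $\eps_1$ in place of $\eps$. Since $C\rho\le L$ and $(1+\eps_1)\rho\le(1-\eps/4)\theta$, we obtain a sequence of at least $(1+\eps_1)n$ vertices of $G$ whose non-edge hypergraph $B$ is $(L,(1-\eps/4)\theta)$-sparse.

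The vertices in this sequence are distinct. Indeed, if two terms were equal, then every $r$-set containing both indices would be an edge of $B$, and these indices would have degree at least $n-2>L$. So we may regard $V(B)$ as a subset of $V(G)$, and $B$ as the set of non-edges of $G$ inside it.

Every vertex has at most $rL$ neighbours in $B$, and $s(rL+1)=o(n)$. We can therefore greedily choose a set $S_0\subseteq V(B)$ of $s$ vertices, no two of which are neighbours, and then a set $S_1\subseteq V(B)\setminus S_0$ of $n$ vertices, none of which has a neighbour in $S_0$. Every $r$-subset of $S_0\cup S_1$ that meets $S_0$ is then an edge of $G$.

The subgraph of $B$ induced on $S_1$ is $(L,(1-\eps/4)\theta)$-sparse. By the choice of $F$, there is a bijection $V(F)\to S_1$ that sends at most $s$ edges of $F$ to non-edges of $G$. Pick one vertex from each of these edges, and change the bijection so that the picked vertices are sent to distinct vertices of $S_0$. The resulting map is injective. The edges of $F$ that contain a picked vertex are sent to $r$-subsets of $S_0\cup S_1$ that meet $S_0$. All other edges of $F$ keep their images, which are edges of $G$. So $G$ contains $F$.
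\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:general}]
Let $F=G^{(r)}(n,p)$. By Theorem~\ref{thm:lagrangian} and Lemma~\ref{lem:transfer}, for every fixed $\eps>0$ we have, with high probability,
\[
1-\pi(F)\ge(1-\eps)\,\kappa_r\,\frac{r!\,\theta}{n^{r-1}}.
\]
By Corollary~\ref{cor:chromatic}, with high probability $r!\,\theta/n^{r-1}=(1+o(1))\chi(F)^{-(r-1)}$. In particular $\chi(F)\to\infty$, so \eqref{eq:chromatic} gives $1-\pi(F)\le(1+o(1))\chi(F)^{-(r-1)}$. Since $\kappa_3=1$, both theorems follow.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, for almost every $3$-graph $F$, the construction behind the Erd\H{o}s--Stone theorem is asymptotically optimal, in the strong sense that it has asymptotically the fewest non-edges among all $F$-free $3$-graphs. For $r\ge4$ we have shown this only up to a factor smaller than $e$.

\begin{conj}\label{conj:all}
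For every $r\ge4$, with high probability $F=G^{(r)}(n,1/2)$ satisfies $1-\pi(F)=(1+o(1))\chi(F)^{-(r-1)}$.
\end{conj}

The factor $\kappa_r$ enters our argument only through Proposition~\ref{prop:sparse}. So Conjecture~\ref{conj:all} would follow if that proposition held with $\kappa_r$ replaced by $1$. The proof of Theorem~\ref{thm:partition} uses the fact that, in a $3$-graph, the only proper subsets of an edge that can have large codegree and more than one vertex are pairs. For $r\ge4$ triples can also have large codegree. Making these triples monochromatic less often may make their pairs monochromatic more often, and we do not know how to control both effects together.

It would also be interesting to know how sparse a random hypergraph can be while its Tur\'an density is still governed by its chromatic number. Our proof of Proposition~\ref{prop:packing} requires $p=n^{-o(1)}$, but we expect the first equality in Theorem~\ref{thm:three} to hold whenever the average degree tends to infinity.

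\end{document}
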